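\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Short proofs of generation and heat kernel estimates]{Schr\"odinger type operators with unbounded coefficients: Short proofs of generation and heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger type operators, analytic semigroups, heat kernel, supersolutions}
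\subjclass[2020]{47D07; 35J10, 35K08}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Lorenzi and Rhandi on the operator $\A=(1+|x|^{\alpha})\Delta-|x|^{\beta}$. Generation of an analytic semigroup in $L^p(\R^N)$, with an explicit domain, follows from one Neumann series and Kato's inequality.

The heat kernel estimate follows from one explicit supersolution and Nash's argument. It needs neither a logarithmic Sobolev inequality nor any information on the ground state. We obtain it for $N\ge3$, $\alpha\in[0,2]$ and $\alpha+\beta>2$, with a smaller exponent in the time singularity. The same proofs cover the range $\alpha>2$, $\beta>\alpha-2$.
\end{abstract}

\maketitle

\section{Introduction}
Given $\alpha,\beta\ge0$, set $a(x)=1+|x|^\alpha$, $V(x)=|x|^\beta$ and
\[
\A u=a\Delta u-Vu\qquad\text{in }\R^N.
\]
For $p\in(1,\infty)$, let $A_p$ be the restriction of $\A$ to
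\[
D(A_p)=\{u\in W^{2,p}(\R^N): a|D^2u|,\ a^{1/2}|\nabla u|,\ Vu\in L^p(\R^N)\}.
\]

The operator $a\Delta$ was studied in \cite{FL} for $\alpha\le2$ and in \cite{MS12} for $\alpha>2$. For the full operator, Lorenzi and Rhandi \cite{LR} proved two main theorems. According to the first \cite[Thm.~2.5]{LR}, if $\alpha\in[0,2]$ and $\beta\ge0$, the operators $A_p$ generate positive, consistent, strongly continuous analytic semigroups $(T_p(t))_{t\ge0}$. According to the second \cite[Thm.~3.5]{LR}, if $N\ge3$, $\alpha\in[0,2)$ and $\beta>2$, the heat kernel satisfies
\begin{equation}\label{main}
0<k(t,x,y)\le Ke^{\lambda_0t+ct^{-b}}\,\frac{f_0(x)f_0(y)}{1+|y|^\alpha},\qquad t>0,\quad |x|,|y|\ge1,
\end{equation}
for every $b>\frac{\beta+2}{\beta-2}$. Here $\lambda_0$ is the largest eigenvalue of $A_p$ and
\[
f_0(x)=|x|^{\frac{\alpha-\beta}{4}-\frac{N-1}{2}}\exp\bigg(-\int_1^{|x|}\frac{s^{\beta/2}}{(1+s^\alpha)^{1/2}}\,ds\bigg).
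\]

The proof of generation in \cite{LR} combines Okazawa's estimates, a covering lemma, weighted interpolation inequalities, $L^p$ energy estimates and an approximation by operators with bounded coefficients, with a separate argument for $\alpha<1$. For $\alpha>2$ and $\beta>\alpha-2$, Canale, Rhandi and Tacelli \cite{CRT1} use Shen's bounds on Green functions. Form methods are used in \cite{BCGT}. The proofs of the kernel estimates in \cite{LR} and, for $\alpha\ge2$, in \cite{CRT2} first bound the ground state from above and below. They then use logarithmic Sobolev inequalities, following Davies and Simon \cite{DS,Davies}. For $\Delta-V$, Schwerdt and Ouelddris \cite{SO} have recently replaced these inequalities by weighted Nash inequalities, still relying on a lower bound for the ground state.

We prove both theorems without any of these tools. For generation, we observe that $a$ and $1+V$ are constant up to a small relative error on annuli of small logarithmic width. Gluing the resolvents of the corresponding constant coefficient operators gives an approximate resolvent. It yields solvability, the domain and the sectorial estimate at once, and the coefficients are never differentiated. For the kernel, we take an explicit function $F$, comparable to $f_0$, and check that
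\begin{equation}\label{barrier}
w(s,x)=e^{Ls}F(x)^{1-(1-s/t)^{1+b}},\qquad 0\le s\le t,
\end{equation}
is a supersolution of the parabolic equation for a suitable constant $L=L(t)$. It starts from the constant $1$ and ends at a multiple of $F$. Hence the semigroup maps bounded functions to functions dominated by $F$, and \eqref{main} follows from ordinary ultracontractivity. This works whenever $\alpha\in[0,2]$ and $\alpha+\beta>2$, with $b=\frac{\beta-\alpha+2}{\beta+\alpha-2}$. This exponent was obtained for $\alpha\ge2$ in \cite{CRT2}.

Several of the ideas are borrowed. Approximate resolvents with frozen coefficients are classical \cite{AV}. For unbounded potentials, freezing is used to prove a priori estimates, for instance in \cite{GST}. The uniqueness argument goes back to Kato \cite{Kato}, and Lemma \ref{lem-nash} is the argument of Nash \cite{Nash}. The function $F$ is the Liouville--Green approximation already used in \cite[Prop.~3.1]{LR}, and Proposition \ref{prop-F}(iii) is a form of Rosen's condition, as in \cite{DS,CRT2}. The link between kernel bounds and domination of the semigroup by a decaying profile is well known, see \cite{KL}. The closest relatives of \eqref{barrier} that we know are the time dependent Lyapunov functions of \cite{Spina,CKPR}. Those grow at infinity and bound weighted integrals of the kernel, whereas \eqref{barrier} decays and reaches the exact profile $f_0$ in finite time.

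Section \ref{sect-2} contains the generation theorem. Section \ref{sect-3} contains the kernel estimate, its consequence for eigenfunctions, and the case $\alpha>2$. We use no result of \cite{LR}. We do not revisit its lower bounds or its extension to operators in divergence form.

\begin{notation}
We write $L^p=L^p(\R^N)$, with norm $\|\cdot\|_p$. We set $d\mu=a^{-1}dx$, and denote by $\|\cdot\|_{p,\mu}$ the norm of $L^p_\mu=L^p(\R^N,d\mu)$ and by $(\cdot,\cdot)_\mu$ the inner product of $L^2_\mu$. Further, $\jx=(1+|x|^2)^{1/2}$, $u^-=\max\{-u,0\}$, $\sgn z=z/|z|$ for $z\neq0$, $\sgn0=0$, and $\chi_E$ is the characteristic function of $E$. The constants $C$ and $c$ are positive and may change from line to line.
\end{notation}

\section{Generation results}\label{sect-2}
In this section $N\ge1$, $\alpha\in[0,2]$, $\beta\ge0$ and $p\in(1,\infty)$.

\subsection{Uniqueness and an approximate resolvent}
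We need two standard facts about the Laplacian. The first is Kato's inequality \cite{Kato}: if $u,\Delta u\in L^1_{\rm loc}$, then $\Delta|u|\ge\re(\sgn(\overline u)\Delta u)$ in the sense of distributions. The second follows from Mikhlin's multiplier theorem: if $\re z\ge0$ and $z\ne0$, then $z-\Delta:W^{2,p}(\R^N)\to L^p$ is bijective and
\begin{equation}\label{laplace}
|z|\,\|u\|_p+|z|^{1/2}\|\nabla u\|_p+\|D^2u\|_p\le C(N,p)\|zu-\Delta u\|_p .
\end{equation}

\begin{lemma}\label{lem-kato}
Let $u\in W^{2,1}_{\rm loc}(\R^N)$ and $p,q\in(1,\infty)$.
\begin{enumerate}[\rm(i)]
\item If $\re\lambda\ge0$, $\lambda u-\A u=0$ and $u\in L^p+L^q$, then $u=0$.
\item If $\lambda\ge0$, $u$ is real, $\lambda u-\A u\ge0$ and $u^-\in L^p$, then $u\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), Kato's inequality gives $\Delta|u|\ge a^{-1}(\re\lambda+V)|u|\ge0$. In case (ii), we have $\Delta u\le0$ on $\{u\le0\}$, so that
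\[
2\Delta u^-=\Delta|u|-\Delta u\ge(\sgn u-1)\Delta u\ge0.
\]
A nonnegative subharmonic function in $L^p+L^q$ vanishes, since it is bounded a.e.\ by its averages over large balls, and these tend to $0$.
\end{proof}

For $\lambda\in\C$ with $|\lambda|\ge2$ we set
\[
W=|\lambda|+V,\qquad \M u=W|u|+(aW)^{1/2}|\nabla u|+a|D^2u|.
\]
Any $u\in W^{2,p}_{\rm loc}(\R^N)$ with $\M u\in L^p$ belongs to $D(A_p)$. The assumption $\alpha\le2$ enters only through the fact that
\begin{equation}\label{tau}
\tau(\lambda):=\sup_{x\in\R^N}\frac{a(x)^{1/2}}{\jx W(x)^{1/2}}\to0\qquad\text{as }|\lambda|\to\infty,
\end{equation}
which holds because $a\le2\jx^2$.

\begin{proposition}\label{prop-par}
There exist $\omega\ge2$ and $C_0>0$ such that, whenever $\re\lambda\ge\omega$, there is a linear map $P:L^p\to D(A_p)$ with
\[
\|\M Pf\|_p\le C_0\|f\|_p,\qquad \|(\lambda-\A)Pf-f\|_p\le\tfrac12\|f\|_p,\qquad f\in L^p.
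\]
\end{proposition}

\begin{proof}
Let $\varepsilon\in(0,1/2]$, to be fixed at the end. Let $\re\lambda\ge2$ and $\tau=\tau(\lambda)\le1$. In this proof $C$ depends only on $N$ and $p$, while $C_\delta$ may also depend on the number $\delta$ chosen below.

\emph{Step 1.} We choose the annuli. Regard $\log a$ and $\log(1+V)$ as functions of $\rho=\log\jx\in[0,\infty)$. They are continuous and differ from $\alpha\rho$ and $\beta\rho$ by functions with finite limits at infinity. So they are uniformly continuous. For $\delta>0$ and $j=0,1,2,\dots$, put
\[
E_j=\{j\le\rho/\delta<j+1\},\qquad G_j=\{j-1<\rho/\delta<j+2\},
\]
and let $a_j,V_j,W_j$ be the values of $a,V,W$ on $\{\rho=j\delta\}$. By uniform continuity we can fix $\delta=\delta(\varepsilon)$ such that, for all $j$,
\begin{equation}\label{osc}
|a-a_j|\le\varepsilon a_j,\qquad |V-V_j|\le\varepsilon(1+V_j)\le\varepsilon W_j\qquad\text{in }G_j.
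\end{equation}
Take $\eta\in C_c^\infty((-1,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[0,1]$. The function $\vartheta_j=\eta(\rho/\delta-j)$ is smooth, equals $1$ on $E_j$ and is supported in $G_j$. Since $|\nabla\rho|\le\jx^{-1}$ and $|D^2\rho|\le C\jx^{-2}$,
\begin{equation}\label{cutoff}
a^{1/2}|\nabla\vartheta_j|\le C_\delta\tau W^{1/2},\qquad a|D^2\vartheta_j|\le C_\delta\tau^2W.
\end{equation}

\emph{Step 2.} We solve the frozen problems. Given $f\in L^p$, set $f_j=f\chi_{E_j}$ and let $u_j\in W^{2,p}(\R^N)$ solve
\[
(\lambda+V_j)u_j-a_j\Delta u_j=f_j\qquad\text{in }\R^N.
\]
Apply \eqref{laplace} with $z=(\lambda+V_j)/a_j$, noting that $a_j|z|\ge W_j/\sqrt2$. This gives
\[
W_j\|u_j\|_p+(a_jW_j)^{1/2}\|\nabla u_j\|_p+a_j\|D^2u_j\|_p\le C\|f_j\|_p.
\]
By \eqref{osc}, $\|\chi_{G_j}\M u_j\|_p\le C\|f_j\|_p$. The sets $E_j$ partition $\R^N$, and each point lies in at most three of the sets $G_j$. Hence $g=\sum_j\chi_{G_j}\M u_j$ satisfies
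\begin{equation}\label{sum}
\|g\|_p^p\le3^{p-1}\sum_j\|\chi_{G_j}\M u_j\|_p^p\le C\sum_j\|f_j\|_p^p=C\|f\|_p^p.
\end{equation}

\emph{Step 3.} Define $Pf=\sum_j\vartheta_ju_j$, a locally finite sum. Since $\vartheta_jf_j=f_j$,
\[
(\lambda-\A)(\vartheta_ju_j)-f_j=\vartheta_j\big[(V-V_j)u_j-(a-a_j)\Delta u_j\big]-2a\nabla\vartheta_j\cdot\nabla u_j-au_j\Delta\vartheta_j.
\]
From \eqref{osc}, \eqref{cutoff} and the product rule we obtain the pointwise bounds
\[
|(\lambda-\A)Pf-f|\le(C\varepsilon+C_\delta\tau)g,\qquad \M Pf\le C_\delta g.
\]
In view of \eqref{sum} and \eqref{tau}, it suffices to choose first $\varepsilon$ small, which fixes $\delta$, and then $\omega$ large.
\end{proof}

\subsection{Sectoriality of $A_p$}

\begin{theorem}\label{thm-gen}
For every $p\in(1,\infty)$, the operator $A_p$ generates a strongly continuous analytic semigroup $(T_p(t))_{t\ge0}$ in $L^p$. These semigroups are positive and consistent, and $\|T_p(t)f\|_\infty\le\|f\|_\infty$ for $f\in L^p\cap L^\infty$.
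\end{theorem}

\begin{proof}
\emph{Step 1.} Let $\re\lambda\ge\omega$. By Proposition \ref{prop-par} and the Neumann series, $Q=(\lambda-A_p)P$ is invertible in $L^p$ and $\|Q^{-1}\|\le2$. Thus $\lambda-A_p$ is surjective. It is injective by Lemma \ref{lem-kato}(i). Therefore $R(\lambda,A_p)=PQ^{-1}$ and
\begin{equation}\label{resolvent}
|\lambda|\,\|R(\lambda,A_p)f\|_p\le\|\M R(\lambda,A_p)f\|_p\le2C_0\|f\|_p.
\end{equation}
An operator for which $\lambda R(\lambda,\cdot)$ is bounded on a right half-plane is sectorial \cite[Prop.~2.1.11]{Lunardi}. Since $D(A_p)\supset C_c^\infty(\R^N)$ is dense, $A_p$ generates a strongly continuous analytic semigroup.

\emph{Step 2.} Let $\lambda$ be real and large, and let $u=\lambda R(\lambda,A_p)f$. If $f\ge0$, then $u$ is real by uniqueness, and $u\ge0$ by Lemma \ref{lem-kato}(ii). If $0\le f\le1$, then
\[
(\lambda-\A)(1-u)=\lambda(1-f)+V\ge0,\qquad (1-u)^-\le u\in L^p,
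\]
so $u\le1$ by the same lemma. If $f\in L^p\cap L^q$, then $R(\lambda,A_p)f=R(\lambda,A_q)f$, by Lemma \ref{lem-kato}(i) applied to the difference. These three properties pass to the semigroups through the formula $T_p(t)f=\lim_{n\to\infty}[\frac ntR(\frac nt,A_p)]^nf$.
\end{proof}

\subsection{Further properties of the semigroup}
From now on we write $T(t)$ for $T_p(t)$ when $p$ is immaterial. By \eqref{resolvent}, $D(A_p)$ with the graph norm embeds continuously in $W^{2,p}(\R^N)$.

\begin{proposition}\label{prop-irr}
If $E$ is a bounded set of positive measure and $t>0$, then $T(t)\chi_E$ is continuous and strictly positive in $\R^N$.
\end{proposition}

\begin{proof}
Take $p>N$ and $u(t)=T_p(t)\chi_E\ge0$. By analyticity, $u$ is a smooth function of $t>0$ with values in $W^{2,p}(\R^N)\subset C^1_b(\R^N)$. Hence $\Delta u=a^{-1}(D_tu+Vu)$ is locally H\"older continuous. By elliptic regularity, $u$ is a classical solution of $D_tu=\A u$. If $u(t_0,x_0)=0$ with $t_0>0$, the strong maximum principle \cite[Chpt.~3]{PW} gives $u=0$ in $(0,t_0]\times\R^N$. This is impossible, as $u(t)\to\chi_E$ in $L^p$ for $t\to0$.
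\end{proof}

\section{Heat kernel estimates}\label{sect-3}
Let now $N\ge3$, $\alpha\in[0,2]$ and $\alpha+\beta>2$. Set
\[
\xi=\frac{\beta-\alpha+2}{2}\in(0,\beta),\qquad b=\frac{\xi}{\beta-\xi}=\frac{\beta-\alpha+2}{\beta+\alpha-2}.
\]
We start with the profile $F$.

\begin{proposition}\label{prop-F}
There is a smooth function $\Phi\ge0$ on $\R^N$ such that $F=e^{-\Phi}$ has the following properties:
\begin{enumerate}[\rm(i)]
\item $F\le Cf_0$ for $|x|\ge1$;
\item $\A F\le\kappa F$ for some constant $\kappa\ge0$;
\item $\Phi\le C(1+V)^{b/(1+b)}$;
\item for each $\theta>0$, the function $F^\theta$ and its derivatives of order at most two decay faster than any power of $|x|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $r=|x|$ and $h(r)=r^{\beta/2}(1+r^\alpha)^{-1/2}$, so that $h^2=V/a$. For $r\ge1$ let
\[
F=r^{-\frac{N-1}2}h^{-1/2}\exp\bigg(-\int_1^rh(s)\,ds\bigg).
\]
Extend $F$ to a smooth positive function on $\R^N$ and multiply it by a constant so that $F\le1$. For $r\ge1$, $h$ is comparable to $r^{\xi-1}$, and $(\log h)'=O(r^{-1})$, $(\log h)''=O(r^{-2})$. This gives (i). It also shows that $\Phi$ is comparable to $r^\xi$ at infinity and that $\nabla\Phi$ and $D^2\Phi$ grow at most polynomially. So (iv) holds, and (iii) holds because $\xi/\beta=b/(1+b)$. Finally, for $r>1$, differentiation gives
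\begin{equation}\label{wkb}
\frac{\Delta F}{F}=h^2+h^{1/2}(h^{-1/2})''-\frac{(N-1)(N-3)}{4r^2}=\frac Va+O(r^{-2}).
\end{equation}
Since $a\le2r^2$ there, $\A F/F$ is bounded in $\R^N$.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{prop-dom}
There is $c>0$ such that
\[
|T(t)f|\le e^{(\kappa+1)t+ct^{-b}}\|f\|_\infty F,\qquad t>0,\quad f\in L^2\cap L^\infty.
\]
\end{proposition}

\begin{proof}
Fix $t>0$. For $s\in[0,t]$ set
\[
\sigma=1-s/t,\qquad\theta=1-\sigma^{1+b},\qquad w(s)=e^{Ls-\theta\Phi},
\]
with $L>0$ to be chosen. As $\theta^2\le\theta$, Proposition \ref{prop-F}(ii) gives
\[
\frac{\A w}{w}=a(\theta^2|\nabla\Phi|^2-\theta\Delta\Phi)-V\le\theta\,\frac{a\Delta F}{F}-V\le\kappa-\sigma^{1+b}V.
\]
By Proposition \ref{prop-F}(iii) and Young's inequality, for a constant $C_1$ independent of $t$,
\[
L-\frac{D_sw}{w}=\frac{1+b}{t}\sigma^b\Phi\le\frac{C_1}{t}\big[\sigma^{1+b}(1+V)\big]^{\frac b{1+b}}\le\sigma^{1+b}V+1+\Big(\frac{C_1}t\Big)^{1+b}.
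\]
Adding the two inequalities, we see that $D_sw-\A w\ge0$ for $L=\kappa+1+(C_1/t)^{1+b}$.

By Proposition \ref{prop-F}(iv), $w\in C^1((0,t];L^2)$ and $w(s)\in D(A_2)$ for $s\in(0,t]$. Since the semigroup is positive,
\[
\frac d{ds}T(t-s)w(s)=T(t-s)(D_sw-\A w)\ge0,\qquad0<s<t.
\]
Consequently, if $f\in L^2$ and $|f|\le1$,
\[
|T(t-s)(fw(s))|\le T(t-s)w(s)\le w(t)=e^{Lt}F.
\]
As $s\to0$, $fw(s)\to f$ in $L^2$ by dominated convergence. Hence $|T(t)f|\le e^{Lt}F$, which is the claim with $c=C_1^{1+b}$.
\end{proof}

\begin{lemma}\label{lem-nash}
The semigroup $(T_2(t))_{t\ge0}$ extends to a strongly continuous semigroup $(S(t))_{t\ge0}$ of self-adjoint contractions in $L^2_\mu$. Moreover,
\[
\|T(t)f\|_\infty\le Ct^{-N/4}\|f\|_{2,\mu},\qquad t>0,\quad f\in L^2.
\]
\end{lemma}

\begin{proof}
The space $L^2$ embeds continuously and densely in $L^2_\mu$. For $u,v\in D(A_2)$,
\[
(A_2u,v)_\mu=-\int_{\R^N}\nabla u\cdot\nabla\overline v\,dx-\int_{\R^N}Vu\overline v\,d\mu.
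\]
Hence, for $f,g\in L^2$, the function $s\mapsto(T(s)f,T(t-s)g)_\mu$ is constant, and $y(t)=\|T(t)g\|_{2,\mu}^2$ satisfies $y'\le-2\|\nabla T(t)g\|_2^2$. The first assertion follows.

Let $0\neq g\in C_c^\infty(\R^N)$ and $u=T(t)g$. Symmetry and $L^\infty$-contractivity give $\|u\|_{1,\mu}\le\|g\|_{1,\mu}$. By the inequalities of H\"older and Sobolev, and since $d\mu\le dx$,
\[
y^{1+2/N}\le\|u\|_{\frac{2N}{N-2},\mu}^2\|u\|_{1,\mu}^{4/N}\le C\|\nabla u\|_2^2\|g\|_{1,\mu}^{4/N}\le-Cy'\|g\|_{1,\mu}^{4/N}.
\]
Integration gives $y(t)\le Ct^{-N/2}\|g\|_{1,\mu}^2$. Thus
\[
|(T(t)f,g)_\mu|=|(f,T(t)g)_\mu|\le Ct^{-N/4}\|f\|_{2,\mu}\|g\|_{1,\mu},
\]
and the second assertion follows by duality.
\end{proof}

\begin{theorem}\label{thm-kernel}
Let $N\ge3$, $\alpha\in[0,2]$ and $\alpha+\beta>2$. The eigenvalues of $A_p$ are real and independent of $p\in(1,\infty)$, and there is a largest one, $\lambda_0$. There is a kernel $k$, continuous in $(x,y)$, such that
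\begin{equation}\label{rep}
T_p(t)f(x)=\int_{\R^N}k(t,x,y)f(y)\,dy,\qquad t>0,\quad f\in L^p,
\end{equation}
and, for some constants $K,c>0$,
\begin{equation}\label{global}
0<k(t,x,y)\le Ke^{\lambda_0t+ct^{-b}}\frac{F(x)F(y)}{1+|y|^\alpha},\qquad t>0,\quad x,y\in\R^N.
\end{equation}
In particular, \eqref{main} holds with the exponent $b=\frac{\beta-\alpha+2}{\beta+\alpha-2}$ and with every larger exponent.
\end{theorem}

For $\beta>2$ we have $b\le\frac{\beta+2}{\beta-2}$, so this contains \cite[Thm.~3.5]{LR}.

\begin{proof}
\emph{Step 1.} Write $T(t)=T(t/2)T(t/2)$ and apply Lemma \ref{lem-nash} and then Proposition \ref{prop-dom}. With $M(t)=Ce^{Ct+Ct^{-b}}$, which absorbs the factor $t^{-N/4}$, we get
\begin{equation}\label{point}
|S(t)f(x)|\le M(t)F(x)\|f\|_{2,\mu}.
\end{equation}
For $f\in C_c^\infty(\R^N)$, the function $S(t)f$ lies in $D(A_p)$ for all $p$, so it is continuous. By density, $S(t)f$ is continuous and \eqref{point} holds at every point, for all $f\in L^2_\mu$. The Riesz representation theorem provides real functions $g_{t,x}\in L^2_\mu$ with
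\[
S(t)f(x)=(f,g_{t,x})_\mu,\qquad\|g_{t,x}\|_{2,\mu}\le M(t)F(x).
\]
Proposition \ref{prop-irr} shows that $g_{t,x}>0$ a.e.

\emph{Step 2.} We construct the kernel. For an orthonormal basis $(e_j)$ of $L^2_\mu$,
\[
\sum_j\|S(t)e_j\|_{2,\mu}^2=\int_{\R^N}\|g_{t,x}\|_{2,\mu}^2\,d\mu(x)\le M(t)^2\|F\|_{2,\mu}^2<\infty,
\]
so $S(t)$ is a Hilbert--Schmidt operator. By the spectral theorem, there are a real orthonormal basis $(\psi_j)_{j\ge0}$ and numbers $0\ge\lambda_0\ge\lambda_1\ge\dots$ such that $S(t)\psi_j=e^{\lambda_jt}\psi_j$ and $\sum_je^{\lambda_jt}<\infty$ for all $t>0$. Each $\psi_j$ is continuous, and $|\psi_j|\le e^{-\lambda_jt/4}M(t/4)F$ by \eqref{point}. Therefore the series
\[
k_\mu(t,x,y)=\sum_je^{\lambda_jt}\psi_j(x)\psi_j(y)
\]
converges uniformly in $(x,y)$. The coefficients of $g_{t,x}$ in the basis $(\psi_j)$ are $e^{\lambda_jt}\psi_j(x)$. Hence $k_\mu(t,x,\cdot)=g_{t,x}$ a.e., and
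\begin{equation}\label{gram}
k_\mu(t,x,y)=(g_{t/2,x},g_{t/2,y})_\mu>0.
\end{equation}
We set $k(t,x,y)=k_\mu(t,x,y)/a(y)$.

\emph{Step 3.} The same coefficients give $\|g_{t,x}\|_{2,\mu}\le e^{\lambda_0(t-1)}\|g_{1,x}\|_{2,\mu}$ for $t\ge1$. Using Step 1 directly for $t\le1$, we obtain
\[
\|g_{t,x}\|_{2,\mu}\le Ce^{\lambda_0t+Ct^{-b}}F(x),\qquad t>0.
\]
Now \eqref{global} follows from \eqref{gram} and the Cauchy--Schwarz inequality. Formula \eqref{rep} holds for $f\in C_c^\infty(\R^N)$. It extends to $L^p$ by density, because $F$ belongs to every $L^q$.

\emph{Step 4.} It remains to identify the $\lambda_j$ with the eigenvalues of $A_p$. Each $\psi_j$ lies in $L^p\cap L^2$ and satisfies $T_p(t)\psi_j=e^{\lambda_jt}\psi_j$, so $A_p\psi_j=\lambda_j\psi_j$. Conversely, let $A_p\psi=\lambda\psi$ with $\psi\ne0$. Then $\psi=e^{-\lambda}T_p(1)\psi$, and \eqref{rep} and \eqref{global} give
\begin{equation}\label{eigen}
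|\psi|\le CF.
\end{equation}
So $\psi\in L^2$ and $S(t)\psi=e^{\lambda t}\psi$ for all $t>0$. Choosing $j$ with $(\psi,\psi_j)_\mu\neq0$, we find $\lambda=\lambda_j$.

The last assertion follows from Proposition \ref{prop-F}(i) and the inequality $t^{-b}\le1+t^{-b'}$ for $b'>b$.
\end{proof}

Estimate \eqref{eigen} also gives the decay of the eigenfunctions.

\begin{corollary}
Under the assumptions of Theorem \ref{thm-kernel}, every eigenfunction $\psi$ of $A_p$ satisfies $|\psi(x)|\le C_\psi f_0(x)$ for $|x|\ge1$.
\end{corollary}

\subsection{Diffusion coefficients of faster growth}
The same proofs apply in the range studied in \cite{CRT1,CRT2}.

\begin{theorem}
Let $\alpha>2$ and $\beta>\alpha-2$. Then the conclusions of Theorem \ref{thm-gen} hold for $N\ge1$. Those of Theorem \ref{thm-kernel} hold for $N\ge3$, with a function $F$ having the properties in Proposition \ref{prop-F}.
\end{theorem}

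\begin{proof}
We used $\alpha\le2$ only to obtain \eqref{tau}, the inclusion $\xi\in(0,\beta)$ and Proposition \ref{prop-F}(ii). Property \eqref{tau} persists because $a\jx^{-2}=o(V)$ at infinity, and $0<\xi<\beta$ is immediate.

To recover (ii), multiply $F$ by $\exp(-r^{-\xi/2})$ for $r\ge1$ before extending it to $\R^N$. This does not affect (i), (iii) or (iv). The original function satisfies $F'/F=-h+O(r^{-1})$, and $rh\to\infty$. So \eqref{wkb} becomes
\[
\frac{\Delta F}{F}=\frac Va-(\xi+o(1))\,h\,r^{-1-\xi/2}+O(r^{-2}).
\]
Since $hr^{-1-\xi/2}$ is comparable to $r^{\xi/2-2}$, we have $\A F\le0$ for large $r$, and (ii) follows.
\end{proof}

\end{document}
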